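\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=.9in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\med}{median}

\title{When Are Echo Chambers the Only Equilibrium?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Li and Tan show that echo chambers are the unique equilibrium of a symmetric Poisson attention game in three limits: strong preferences, scarce attention, and large population. I replace these limits with necessary and sufficient conditions and remove the symmetry assumption. In a symmetric society, uniqueness holds exactly when the preference for the default exceeds a cutoff. In large populations this cutoff is set by a mixed equilibrium and is asymptotically twice the one for pure strategies. A cutoff also exists in every asymmetric society where no bandwidth is too small, but not in general. For arbitrary societies, uniqueness reduces to a system of three equations. Along a sequence of societies with bounded characteristics, echo chambers eventually prevail under every common preference bias if and only if neither type has outliers in spare bandwidth.
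\end{abstract}

\section{Introduction}

People in an echo chamber listen to sources that share their leanings, and to one another. Hu, Li and Tan (2021; henceforth HLT) explain this pattern by scarce attention. In their model, each player divides a fixed bandwidth among two biased primary sources and the other players, who pass on what they hear. A player leans toward a default decision, but may abandon it if the other side offers better-informed peers. An echo-chamber equilibrium (ECE) is one in which nobody does.

HLT's Theorem 1 concerns a symmetric society. It says that the ECE is eventually the only equilibrium as preferences become strong, attention becomes scarce, or the population grows. It does not locate the boundary of the uniqueness region. For societies made of equally large groups of identical players, their Proposition 2 says that in the same limits a pure equilibrium exists and every pure equilibrium is an ECE. It leaves open both uniqueness and mixed equilibria. I know of no stronger results for this game.

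Theorem \ref{thm1} finds the boundary for symmetric societies at all parameter values. The ECE is the only equilibrium if and only if the preference for the default exceeds the maximum of a function of one variable. This maximum has a closed form when visibility is at most two, attention is scarce, or the population is large. In those cases the last rival of the ECE is a mixed equilibrium. One type forms a chamber, while members of the other type randomize between the primary sources. Randomizing makes them too unreliable to follow. With no useful peers on their own side, they are tempted by the other chamber, and this sustains the randomization.

Theorem \ref{thm2} extends the cutoff to societies with arbitrary group sizes, preferences and visibilities, provided that no bandwidth is too small. Some such proviso is needed: in Example \ref{ex}, strengthening everyone's preference for the default destroys uniqueness. Proposition \ref{prop} gives an exact test that needs no proviso. It has three unknowns, whatever the number of players.

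Theorem \ref{thm3} treats limits in arbitrary societies. Part A gives explicit bounds under which the ECE is the only equilibrium, pure or mixed. They cover HLT's three limits, as well as large random populations in which no two players are alike. Part B identifies what the scarce-attention and large-population limits have in common. Echo chambers eventually prevail under every common preference bias if and only if, within each type, the leading players become indistinguishable in spare bandwidth.

\section{Model}

The model is that of HLT. The state $\omega\in\{-1,+1\}$ is uniformly distributed. Each player $i$ in a finite set $I$ has a default, or type, $t_i\in\{-1,+1\}$, a preference parameter $\beta_i\in(0,1)$, a bandwidth $\tau_i>0$, and a visibility $\lambda_i>0$. A correct decision costs nothing. A wrong one costs $\beta_i$ if it is the default and $1$ otherwise. The sets $I_+$ and $I_-$ of players of each type have at least two members.

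For $d=\pm1$, the \emph{$d$-biased} primary source announces the state when $\omega=-d$ and is silent otherwise. Play has three stages.
\begin{enumerate}
\item Each player $i$ divides at most $\tau_i$ units of attention among the primary sources and the other players. Choices are simultaneous and may be independently randomized.
\item A player who gives attention $x$ to the active primary source hears it with probability $1-e^{-x}$. If $j$ has heard it directly, a player who gives attention $a$ to $j$ hears it from $j$ with probability $1-e^{-\lambda_ja}$. All transmissions are independent.
\item Each player decides.
\end{enumerate}
Equilibrium means perfect Bayesian equilibrium, pure or mixed. Equilibria that agree on the path of play are identified.

\section{Preliminaries}

Write $[y]_+=\max\{y,0\}$. Superscripts $\pm$ always stand for $d=\pm1$. Let
\[
b_i=\log(1/\beta_i),\qquad \theta_i=t_ib_i,\qquad \Delta_i=[\tau_i-\phi(\lambda_i)]_+,
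\]
where $\phi(\lambda)=\log\frac{\lambda}{\lambda-1}$ for $\lambda>1$ and $\phi(\lambda)=\infty$ otherwise. I call $\Delta_i$ the player's \emph{spare bandwidth}. If $\lambda_i>1$, define for $\chi\in[0,1)$ and $u\ge0$
\[
g_i(\chi)=\frac1{\lambda_i}\log\max\Big\{1,\frac{(\lambda_i-1)\chi}{1-\chi}\Big\},\qquad
v_i(u)=\log\frac{\lambda_i-1+e^{\lambda_iu}}{\lambda_i}-u .
\]
If $\lambda_i\le1$, set $g_i=v_i=0$. Differentiation gives the following.

\begin{obs}\label{obs}
If $\lambda_i>1$, then $v_i(0)=0$, $v_i'(u)=(\lambda_i-1)(1-e^{-u-v_i(u)})$, $v_i''(0)=\lambda_i-1$, and $0<v_i''\le\lambda_i^2/4$. Hence $v_i$ is increasing and strictly convex, and $v_i(u)\le\lambda_i^2u^2/8$.
\end{obs}

\subsection{Individual player's problem}\label{sec:problem}

This section restates the best responses found by HLT (Lemma 2 and Appendix A.2) in a form that needs no Lagrange multipliers.

Let $\chi_j^d<1$ be the probability that $j$ hears the $d$-biased source directly in state $-d$. Player $i$ \emph{takes side $d$} if he plans to choose $d$ after silence. He then errs only in state $-d$. So he gives some attention $a_j$ to each $j\ne i$ and all the rest to the $d$-biased source. By independence, the log-probability of silence in state $-d$ is $-\tau_i-\sum_{j\ne i}r_j^d(a_j)$, where
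\[
r_j^d(a)=-\log\big(1-\chi_j^d+\chi_j^de^{-\lambda_ja}\big)-a .
\]
The function $r_j^d$ vanishes at zero and is strictly concave, unless $\chi_j^d=0$, when it equals $-a$. Its derivative is increasing in $\chi_j^d$ and is at most $\lambda_j-1$. Its unique maximizer on $[0,\infty)$ and its maximum are
\[
u_j^d=g_j(\chi_j^d),\qquad w_j^d=v_j(u_j^d).
\]
I call these $j$'s \emph{audience} and \emph{value} on side $d$. Put $U^d=\sum_ju_j^d$ and $V^d=\sum_jw_j^d$. Player $i$'s gain from peers on side $d$ is
\[
G_i^d=\max\Big\{\sum_{j\ne i}r_j^d(a_j):a_j\ge0,\ \sum_{j\ne i}a_j\le\tau_i\Big\}.
\]
The maximizer is unique and has $a_j\le u_j^d$. A positive audience determines $\chi_j^d$, so $G_i^d$ depends on the opponents only through their audiences. If $a_j=u_j^d$ is feasible, it is optimal. Otherwise the bandwidth constraint binds, by concavity. Thus $i$'s primary-source attention is $[\tau_i-U^d+u_i^d]_+$, and
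\begin{equation}\label{eq:G}
G_i^d\le V^d-w_i^d,\quad\text{with equality if }\tau_i\ge U^d .
\end{equation}
Comparing log-losses, $i$ weakly prefers side $+$ if and only if $G_i^+-G_i^-+\theta_i\ge0$.

\subsection{Concepts and notation}

\begin{defn}[HLT]
An equilibrium is an \emph{ECE} if each player $i$ attends only to the $t_i$-biased source and to players of his own type. A society is \emph{symmetric} if $|I_+|=|I_-|=N$ and all players have the same $(\beta,\tau,\lambda)$.
\end{defn}

A \emph{profile} is a vector $p\in[0,1]^I$, where $p_i$ is the probability that $i$ takes side $+$. Write $p_i^+=p_i$ and $p_i^-=1-p_i$. A player is \emph{loyal} if he takes side $t_i$ with probability one. Let $p^0$ be the profile in which everyone is loyal. Finally, put
\[
X_i=w_i^+-w_i^-,\qquad S=\sum_iX_i,\qquad T_i=G_i^+-G_i^-+X_i+\theta_i .
\]
By \eqref{eq:G},
\begin{equation}\label{eq:T}
T_i=S+\theta_i\quad\text{whenever }\tau_i\ge\max\{U^+,U^-\}.
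\end{equation}

\section{Results}

\subsection{Preliminary lemmas}

The first lemma shows that, in any society, the choice of sides determines all audiences.

\begin{lem}\label{lem1}
\begin{enumerate}[(i)]
\item For $\pi\in[0,1]$ and $U\ge0$, the equation
\begin{equation}\label{eq:rho}
u=g_i\big(\pi(1-e^{-[\tau_i-U+u]_+})\big)
\end{equation}
has a unique solution $\rho_i(\pi,U)$. It is continuous, nonincreasing in $U$, and nondecreasing in $\pi$, strictly so where it is positive. It vanishes if $\pi\le1/\lambda_i$. Moreover,
\[
v_i(\rho_i(1,U))=[\Delta_i-U]_+ .
\]
\item For $\pi\in[0,1]^I$, the equation $U=\sum_i\rho_i(\pi_i,U)$ has a unique solution $U(\pi)$. It is continuous and nondecreasing in $\pi$. It is either zero or less than $\max\{\Delta_i:\pi_i>0\}$.
\end{enumerate}
\end{lem}

To every profile $p$, attach $U^d=U(p^d)$ and $u_i^d=\rho_i(p_i^d,U^d)$. This defines all the quantities of the previous section as functions of $p$. I mark their values at $p^0$ with a zero, and write $u_i^0$ for $i$'s audience on his own side at $p^0$.

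Say that $i$ \emph{meets the target} $T\in\mathbb R$ if
\[
p_i>0\implies X_i\le T,\qquad p_i<1\implies X_i\ge T .
\]
By Lemma \ref{lem1}, $X_i$ lies between $-[\Delta_i-U^-]_+$ and $[\Delta_i-U^+]_+$. It equals the first bound if $p_i=0$ and the second if $p_i=1$. Meeting the target $T$ therefore implies
\begin{equation}\label{eq:med}
X_i=\med\big\{-[\Delta_i-U^-]_+,\ T,\ [\Delta_i-U^+]_+\big\}.
\end{equation}
For fixed $(U^+,U^-)$, the audiences $u_i^+$ and $u_i^-$ move weakly in opposite directions as $p_i$ varies. So $X_i$ determines both.

\begin{lem}\label{lem2}
Equilibria correspond one-to-one to profiles in which every player $i$ meets the target $T_i$. An equilibrium exists. An equilibrium is an ECE if and only if its profile is $p^0$.
\end{lem}

In particular, no society has two ECEs. Call the ECE \emph{strict} if every player strictly prefers his own side at $p^0$.

Let $\bar U=U(1,\dots,1)$. Call a society \emph{ample} if $\tau_i\ge\bar U$ for all $i$, so that \eqref{eq:T} holds at every profile. Since $\bar U\le\max_i\Delta_i$, every society with a common bandwidth is ample.

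\begin{lem}\label{lem3}
\begin{enumerate}[(i)]
\item At any profile where $I_d$ has a disloyal member, it has one with $dX_i\le dX_i^0$.
\item If an ample society has a strict ECE, then in every equilibrium all members of at least one type are loyal.
\end{enumerate}
\end{lem}

\subsection{Echo-chamber formation}

Consider a symmetric society and drop the player subscripts. As in HLT, assume $\lambda>1$ and $\Delta=\tau-\phi(\lambda)>0$. By Lemma \ref{lem1}, each member of a chamber of size $n$ has audience $u(n)$ and value $\xi(n)$, where
\[
nu(n)+v(u(n))=\Delta,\qquad \xi(n)=v(u(n)).
\]
This $\xi(n)$ is the one in HLT's Lemma 3.

Let $p(q)$ be the profile in which $I_+$ is loyal and each member of $I_-$ takes side $+$ with probability $q$. Denote by $y_1$ the audience of a member of $I_+$, and by $y_2$ and $y_3$ the audiences of a member of $I_-$ on sides $+$ and $-$. They form the unique solution of
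\begin{align*}
y_1&=g\big(1-e^{-[\tau-(N-1)y_1-Ny_2]_+}\big),\\
y_2&=g\big(q(1-e^{-[\tau-Ny_1-(N-1)y_2]_+})\big),\\
y_3&=g\big((1-q)(1-e^{-[\tau-(N-1)y_3]_+})\big).
\end{align*}
For a member of $I_-$, the informational advantage of side $+$ is
\[
F(q)=Nv(y_1)+(N-1)\big[v(y_2)-v(y_3)\big].
\]
This function is continuous, with $F(0)=\xi(N)$ and $F(1)=(2N-1)\xi(2N)$.

\begin{thm}\label{thm1}
In a symmetric society with $N\ge2$, $\lambda>1$ and $\tau>\phi(\lambda)$, let $b^*=\max_{q\in[0,1]}F(q)$.
\begin{enumerate}[(i)]
\item The ECE is the unique equilibrium if and only if $\log(1/\beta)>b^*$.
\item The cutoff satisfies
\[
(2N-1)\xi(2N)\le b^*\le\max\{N\xi(N),(2N-1)\xi(2N)\}<\frac{\lambda^2\Delta^2}{8N}.
\]
\item If $(\lambda-1)^2(1-e^{-\Delta})(1-e^{-\xi(N)})\le1$, and in particular if $\lambda\le2$, then $b^*=N\xi(N)$.
\end{enumerate}
\end{thm}

The single inequality $8N\log(1/\beta)\ge\lambda^2\Delta^2$ thus guarantees uniqueness. It eventually holds in each of HLT's three limits. Part (iii) gives the exact rate.

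\begin{cor}\label{cor1}
As $N\to\infty$ or $\tau\downarrow\phi(\lambda)$, with all else fixed, eventually $b^*=N\xi(N)$, and
\[
b^*\sim\frac{(\lambda-1)\Delta^2}{2N}.
\]
\end{cor}

Mixed strategies matter for the answer. By HLT's Lemma 4, a pure equilibrium either is the ECE or has everyone on one side. The former exists when $b\ge F(0)$ and the latter when $b\le F(1)$. The cutoff for uniqueness among pure equilibria is therefore $\max\{F(0),F(1)\}$. As $N\to\infty$, it is asymptotic to $(\lambda-1)\Delta^2/(4N)$, or half of $b^*$. Table \ref{tab} compares the two cutoffs in HLT's numerical example.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
\hline
$N$ & ECE is the only pure equilibrium (HLT) & ECE is the only equilibrium\\ \hline
$2$ & $\beta\le0.855$ & $\beta<0.731$\\
$3$ & $\beta<0.893$ & $\beta<0.784$\\ \hline
\end{tabular}
\caption{Cutoffs when $\lambda=\tau=2$, rounded to three decimals.}\label{tab}
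\end{table}

\subsection{Proof sketch for Theorem \ref{thm1}}

Suppose first that $\lambda\le2$, that $I_+$ is loyal, and that each member of $I_-$ picks his side by tossing a fair coin. Such a player hears either source with probability below $1/\lambda$, so nobody follows him. He finds $N$ peers worth $\xi(N)$ each on side $+$ and none on side $-$. The coin toss is therefore an equilibrium when $b=N\xi(N)$.

In general, Lemma \ref{lem3} shows that a rival to a strict ECE has one loyal type. By \eqref{eq:med}, members of the other type share the same audiences. Every rival thus looks like some $p(q)$, up to a relabeling of the sides, and requires $F(q)\ge b$. Convexity of $v$ bounds $F$ by two extreme cases, in which the defectors are either ignored or full members of the other chamber. Appendix \ref{appA} gives the complete proof.

\section{Extensions}

\subsection{Asymmetric society}\label{sec:asym}

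Fix types, bandwidths and visibilities. Write $b_i=c+\bar b_i$, with $\bar b_i\ge0$ fixed and $c>0$. Raising $c$ lowers all the $\beta_i$ in the same proportion. In an ample society, the ECE exists if and only if
\[
c\ge c_0\coloneqq\max_i\{-t_i(S^0-X_i^0)-\bar b_i\},
\]
and it is strict if $c>c_0$.

The role of $p(q)$ is now played by the following objects. A \emph{$d$-migration} is a pair $(p,z)$, with \emph{level} $z\in\mathbb R$, in which $I_d$ is loyal and each $i\in I_{-d}$ meets the target $d(z-\bar b_i)$. This notion does not involve $c$. The \emph{gap} of the migration is $d(U^+-U^-)$. By Lemma \ref{lem1}, it lies in $[D_d,\bar U]$, where $D_d=d(U_0^+-U_0^-)$. Migrations again form a one-parameter family.

\begin{lem}\label{lem4}
Every $D\in[D_d,\bar U]$ is the gap of some $d$-migration. All $d$-migrations with gap $D$ have the same audiences, and their levels form an interval.
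\end{lem}

For $D_d<D\le\bar U$, let $F_d(D)$ be the supremum of $dS-z$ over these migrations. Some player $i$ is disloyal in each of them, so $z\ge dX_i$ and $F_d$ is bounded above. Define
\[
c^*=\max\Big\{c_0,\ \sup_{D_+<D\le\bar U}F_+(D),\ \sup_{D_-<D\le\bar U}F_-(D)\Big\}.
\]

\begin{thm}\label{thm2}
Consider an ample society.
\begin{enumerate}[(i)]
\item The ECE is the unique equilibrium if $c>c^*$, and is not if $c<c^*$.
\item Suppose that $\bar b_i=0$ and $\lambda_i=\lambda$ for all $i$. Then $c^*\le V_0^++V_0^-$. If $\lambda\le2$, then also $c^*\ge\max\{V_0^+,V_0^-\}$.
\end{enumerate}
\end{thm}

For $\lambda\le2$, part (ii) locates the cutoff within a factor of two from the echo chambers alone. One might expect part (i) to hold, for some cutoff, in every society. It does not.

\begin{example}\label{ex}
Let $I_-=\{1,2,3\}$ and $I_+=\{4,5\}$. Players 1 and 2 have visibility $1.1$ and a common bandwidth, chosen so that each has value $10$ in a chamber of their own. Players 3, 4 and 5 have bandwidth $1$. Players 3 and 4 have a common visibility, large enough that each has value above $0.95$ in a chamber of their own. Player 5 has visibility $1$. Let $\bar b=(7.7,\,7.7,\,3,\,0,\,3)$. Then the ECE is the unique equilibrium at $c=0.6$, but not at $c=1.1$.
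\end{example}

The reason is that a defection by players 1 and 2 makes player 3 worth following. If preferences are weak, player 4 joins him, and side $-$ becomes good enough to draw players 1 and 2 back. If preferences are stronger, player 4 stays put and the defection survives.

Although there may be no cutoff, there is always an exact test. Take $(s,A^+,A^-)\in\mathbb R\times\mathbb R_+^2$ with $A^+\ge A^-$; the other case is the mirror image. Given any target, some $p_i$ meets it when $i$'s audiences are computed as $\rho_i(p_i^d,A^d)$. By \eqref{eq:med}, the resulting audiences do not depend on which such $p_i$ is used. Assign audiences in two steps.
\begin{enumerate}
\item Give each player with $\tau_i\ge A^+$ the target $s+\theta_i$. All others have $u_i^+=0$. This determines $V^+$ and every $G_i^+$.
\item Give each player with $A^-\le\tau_i<A^+$ the target $s+\theta_i+G_i^+-V^+$. Players with $\tau_i<A^-$ have $u_i^-=0$.
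\end{enumerate}
Let $\Phi(s,A^+,A^-)=(\sum_iX_i,\sum_iu_i^+,\sum_iu_i^-)$, computed from these audiences.

\begin{prop}\label{prop}
In any society, the equilibrium audiences are exactly those assigned at fixed points of $\Phi$. The ECE is the unique equilibrium if and only if
\begin{enumerate}[(a)]
\item at $p^0$, $t_i(G_i^+-G_i^-)+b_i\ge0$ for every $i$, with strict inequality if $u_i^0=0$; and
\item $\Phi$ has exactly one fixed point.
\end{enumerate}
\end{prop}

\subsection{Limits without symmetry}

Now consider an arbitrary society, and let
\[
K=\tfrac18\big(\max_i\lambda_i\big)^2\big(\max_i\Delta_i\big)^2 .
\]
For $\eta\ge0$, call $j$ an \emph{$\eta$-stand-in} for $k$ if $|\theta_j-\theta_k|\le\eta$ and $\Delta_j\ge\Delta_k-\eta$. For $J\subseteq I$, let $\Delta_{(k)}(J)$ be the $k$th largest spare bandwidth in $J$, or zero if $|J|<k$. Put $\Gamma_k(J)=\Delta_{(1)}(J)-\Delta_{(k)}(J)$.

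\begin{thm}\label{thm3}
\emph{(Part A)} Let $M\ge1$ be an integer. The ECE is the unique equilibrium under either of the following conditions, in which each player counts himself.
\begin{enumerate}[(i)]
\item Each player's $(t_i,\beta_i,\tau_i,\lambda_i)$ is shared by at least $M$ players, and $\min_ib_i>K/M$.
\item Each player $k$ with $\Delta_k>\eta$ has at least $M$ $\eta$-stand-ins, and
\[
\min_ib_i>\sqrt{K\big(\epsilon+\sqrt{K\epsilon}\big)},\qquad\text{where }\epsilon=\eta+K/M^2 .
\]
\end{enumerate}
\emph{(Part B)} Take a sequence of societies with bandwidths in a fixed interval $[\underline\tau,\bar\tau]\subset(0,\infty)$ and uniformly bounded visibilities. Give all players in all societies the same $\beta$. The following are equivalent.
\begin{enumerate}[(i)]
\item For every $\beta\in(0,1)$, the ECE is eventually the unique equilibrium.
\item For every $k$, both $\Gamma_k(I_+)$ and $\Gamma_k(I_-)$ tend to zero.
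\end{enumerate}
\end{thm}

Condition A(i) with $M=1$ imposes no similarity among players. It covers the limits of strong preferences and scarce attention, uniformly in the size of the population. With $M=N$ it covers HLT's societies of equally large groups, and so extends their Proposition 2 to uniqueness among all equilibria. The constant $1/8$ cannot be lowered, by Corollary \ref{cor1} with $\lambda=2$. Condition A(ii) dispenses with identical players.

\begin{cor}\label{cor2}
Draw the $(t_i,\beta_i,\tau_i,\lambda_i)$ independently from a distribution with compact support in $\{\pm1\}\times(0,1)\times(0,\infty)^2$ that gives both types positive probability. Almost surely, for all large $n$, the ECE is the unique equilibrium among the first $n$ players.
\end{cor}

Part B shows that population size matters only because it supplies rivals to the leading players. For instance, add a fixed amount of bandwidth to one player in a symmetric society. Then B(ii) fails. So for some $\beta<1$ and arbitrarily large $N$, the ECE is not the unique equilibrium. I do not claim that the bound in A(ii) is sharp, and the necessity in Part B is proved only for a common $\beta$.

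\section{Related literature}

\paragraph{Rational inattention.} Che and Mierendorff (2019) study a single agent who divides attention between biased Poisson sources. HLT introduce the game analyzed here. I take from them the form of pure and mixed best responses, the fact that a player draws the same attention from all unconstrained listeners, and the insight that his value is of second order in that attention. The variables $X_i$ appear, with the opposite sign, in their Appendix A.2. The exact cutoffs, the three-equation test, and the uniqueness results for arbitrary societies are the contribution of this paper.

\paragraph{Aggregative games.} Lemma \ref{lem1} expresses each action as a function of the total. This device goes back to Selten (1970) and Novshek (1985). Cornes and Hartley (2007) apply it to public goods, and Dickson (2017) to games with several aggregates. The formula $[\Delta_i-U]_+$ parallels the contribution rule of Bergstrom, Blume and Varian (1986). The role of the leading players in Theorem \ref{thm3} recalls Andreoni's (1988) result that only the richest contribute in a large economy. Here players also choose which of two aggregates to join, and that choice is the source of multiplicity.

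\appendix

\section{Proof of Theorem \ref{thm1}}\label{appA}

\subsection{Proofs of Lemmas \ref{lem1}--\ref{lem3}}

\paragraph{Proof of Lemma \ref{lem1}.} Part (i) is trivial if $\lambda_i\le1$. Otherwise, let $\chi=\pi(1-e^{-[x]_+})$ and $H(x)=g_i(\chi)$. The function $H$ is continuous and nondecreasing, and it is positive exactly when $\chi>1/\lambda_i$. There,
\[
H'(x)=\frac{\pi-\chi}{\lambda_i\chi(1-\chi)}\le\frac1{\lambda_i\chi}<1,
\]
and the middle bound falls as $x$ grows. So $u-H(\tau_i-U+u)$ is strictly increasing in $u$, nonpositive at zero, and unbounded. It has a unique root, which is continuous in $(\pi,U)$. The monotonicity claims follow because the right side of \eqref{eq:rho} is nonincreasing in $U$ and nondecreasing in $\pi$, strictly so in $\pi$ where it is positive. That side vanishes if $\pi\le1/\lambda_i$.

Let $\pi=1$. If $\Delta_i\le U$, then $u=0$ solves \eqref{eq:rho}. Otherwise take $u$ with $v_i(u)=\Delta_i-U$. Then $x=\tau_i-U+u=\phi(\lambda_i)+v_i(u)+u$ satisfies $(\lambda_i-1)(e^x-1)=e^{\lambda_iu}$, so $H(x)=u$.

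For part (ii), $U-\sum_i\rho_i(\pi_i,U)$ is continuous, strictly increasing in $U$, nonincreasing in $\pi$, nonpositive at zero, and unbounded. This gives existence, uniqueness, continuity and monotonicity. If the root is positive, some $\rho_i(\pi_i,U)$ is positive, so $\pi_i>0$ and $\Delta_i>U$. \qed

\paragraph{Proof of Lemma \ref{lem2}.} By Section \ref{sec:problem}, a best response is a lottery over the two sides, with a unique allocation on each. In equilibrium, therefore,
\begin{equation}\label{eq:chi}
\chi_i^d=p_i^d\big(1-e^{-[\tau_i-U^d+u_i^d]_+}\big),\qquad u_i^d=g_i(\chi_i^d).
\end{equation}
By Lemma \ref{lem1}, the audiences are those attached to $p$. The lottery is optimal exactly when $i$ meets the target $T_i$, because $T_i-X_i=G_i^+-G_i^-+\theta_i$.

Conversely, given $p$, define $\chi$ by \eqref{eq:chi} and let each player use the allocations that are optimal against $\chi$. These strategies generate $\chi$, so they form an equilibrium if all targets are met. The decision after silence is sequentially rational, since it is optimal ex ante and silence has positive probability.

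Each $T_i-X_i$ is continuous in $p$, by Lemma \ref{lem1} and the maximum theorem. Kakutani's theorem, applied to $p\mapsto\prod_i\arg\max_{q\in[0,1]}q(T_i-X_i)$, gives existence.

At $p^0$, nobody has an audience on the opposite side, so an equilibrium with this profile is an ECE. Conversely, in an ECE, $\chi_j^{-t_j}=0$ for all $j$. A player taking side $-t_i$ would then spend his whole bandwidth on the $(-t_i)$-biased source and on players of the other type. So everyone is loyal. \qed

\paragraph{Proof of Lemma \ref{lem3}.} (i) Since $dX_i\le w_i^d$, it suffices to find a disloyal $i\in I_d$ with $u_i^d\le u_i^0$. If $U^d\ge U_0^d$, every $i\in I_d$ has $u_i^d\le\rho_i(1,U_0^d)=u_i^0$. If $U^d<U_0^d$, some $i\in I_d$ has $u_i^d<u_i^0$. He is disloyal, because $\rho_i(1,U^d)\ge u_i^0$.

(ii) Choose $d$ with $dS\ge dS^0$. By \eqref{eq:T} and strictness, any disloyal $i\in I_d$ has
\[
dX_i\ge dS+b_i\ge dS^0+b_i>dX_i^0 .
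\]
By part (i), there is no such player. \qed

\subsection{The cutoff}

A symmetric society is ample, with $S^0=0$ and $t_iX_i^0=\xi(N)$. So the ECE exists if and only if $b\ge\xi(N)$, and it is strict if $b>\xi(N)$. Along $p(q)$, Lemma \ref{lem1} gives
\begin{equation}\label{eq:range}
v(y_1)=\Delta-N(y_1+y_2)\in[\xi(2N),\xi(N)].
\end{equation}

\paragraph{Part (i), sufficiency.} Let $b>b^*$. Then $b>F(0)$, so the ECE is strict. Suppose there is another equilibrium. By Lemma \ref{lem3} and symmetry, we may assume that $I_+$ is loyal and that $q\coloneqq p_k>0$ for some $k\in I_-$. All members of $I_-$ have the target $S-b$. By \eqref{eq:med}, they have the same audiences as $k$. Replacing each of their probabilities by $q$ therefore leaves all audiences unchanged. Hence $F(q)=S-X_k\ge b$, a contradiction.

\paragraph{Part (i), necessity.} Let $b\le b^*$. If $b<\xi(N)$, there is no ECE. If $b\le F(1)$, then $p(1)$ is an equilibrium. Suppose then that $b\ge\xi(N)$ and $b>F(1)$.

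For $q\le1/\lambda$ we have $y_2=0$, $y_1=u(N)$ and $y_3\le u(N)$, so $F(q)\ge F(0)$. Thus $F$ attains its maximum at a positive point. By the intermediate value theorem, $F(q)=b$ for some $q\in(0,1)$. Members of $I_-$ are indifferent at $p(q)$. Moreover,
\[
b=F(q)=v(y_1)+\frac{N-1}{N}S\qquad\text{and}\qquad v(y_1)\le\xi(N)\le b,
\]
so $S\ge0$. Each $i\in I_+$ then has $X_i=v(y_1)\le S+b$. So $p(q)$ is an equilibrium other than the ECE.

\paragraph{Part (ii).} The lower bound is $F(1)$. For the upper bound, put $w=v(y_1)$. By \eqref{eq:range},
\[
y_2=Y(w)\coloneqq\frac{\Delta-w}{N}-v^{-1}(w),\qquad F(q)\le Nw+(N-1)v(Y(w)).
\]
On $[\xi(2N),\xi(N)]$, the function $Y$ is convex and decreases from $u(2N)$ to $0$. Since $v$ is convex and increasing, the bound on $F(q)$ is convex in $w$. It is thus largest at an endpoint, where it equals $(2N-1)\xi(2N)$ or $N\xi(N)$. The last inequality in (ii) follows from $u(n)<\Delta/n$ and Observation \ref{obs}.

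\paragraph{Part (iii).} Put $A=(\lambda-1)(1-e^{-\xi(N)})$ and $B=(\lambda-1)(1-e^{-\Delta})$. Then $A\le B$ and $AB\le1$, so $A\le1$. Since $\tau-Nu(N)=\phi(\lambda)+\xi(N)$,
\[
\lambda\big(1-e^{-(\tau-Nu(N))}\big)=1+A,\qquad\lambda(1-e^{-\tau})=1+B .
\]
Take $q=1/(1+A)$. Then $q(1+A)=1$ and $(1-q)(1+B)\le1$. So $(y_1,y_2,y_3)=(u(N),0,0)$ solves the defining system, and $F(q)=N\xi(N)$.

By part (ii), it remains to show that $N\xi(N)\ge(2N-1)\xi(2N)$. Suppose not, and write $u=u(2N)$, $w=\xi(2N)$ and $\delta=\xi(N)-w$. Then $\delta<(1-1/N)w$. The equations for $u(N)$ and $u(2N)$ give $u(N)=2u-\delta/N$. Convexity and $u(N)>u$ give $\xi(N)\ge w\,u(N)/u$, that is,
\[
\delta\ge w\Big(1-\frac{\delta}{Nu}\Big).
\]
Comparing the two bounds on $\delta$ yields $u<\delta<w$. Hence $\xi(N)>u+w$, and Observation \ref{obs} gives $A>v'(u)\ge w/u>1$, a contradiction. \qed

\paragraph{Proof of Corollary \ref{cor1}.} In both limits $u(N)\to0$ and $\xi(N)\to0$, so part (iii) eventually applies. Since $v(u)\sim(\lambda-1)u^2/2$ near zero, $u(N)\sim\Delta/N$ and $\xi(N)\sim(\lambda-1)\Delta^2/(2N^2)$. \qed

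\section{Proof of Theorem \ref{thm2}}

By symmetry, it suffices to consider $+$-migrations. Fix $L>\sum_i\Delta_i+\max_i\bar b_i$. At level $L$, the targets of $I_-$ are met exactly when all its members have $p_i=1$. At level $-L$, they are met exactly when all have $p_i=0$.

\paragraph{Proof of Lemma \ref{lem4}.} \emph{Existence.} Keep $I_+$ loyal, and let $D(p)=U^+-U^-$. Map $(p,z)\in[0,1]^{I_-}\times[-L,L]$ to the set of $(p',z')$ in the same box such that each $p_i'$ maximizes $p_i'(z-\bar b_i-X_i(p))$ and $z'$ maximizes $z'(D-D(p))$. Kakutani's theorem gives a fixed point, which is a migration with $|z|\le L$. If $D(p)<D$, then $z=L$, so $D(p)=\bar U\ge D$. If $D(p)>D$, then $z=-L$, so $D(p)=D_+\le D$. Both are contradictions, so $D(p)=D$.

\emph{Audiences.} Let $(p,z)$ and $(\hat p,\hat z)$ have the same gap. Label them so that $U^+-\hat U^+=U^--\hat U^-\ge0$. I claim that
\begin{equation}\label{eq:comp}
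z\le\hat z\implies u_i^+\le\hat u_i^+\text{ for all }i,\qquad
z\ge\hat z\implies u_i^-\le\hat u_i^-\text{ for all }i .
\end{equation}
Suppose $z\le\hat z$. If $p_i\le\hat p_i$, the claim follows from Lemma \ref{lem1}. If $p_i>\hat p_i$, then $i\in I_-$, $p_i>0$ and $\hat p_i<1$. So $X_i\le z-\bar b_i\le\hat z-\bar b_i\le\hat X_i$. Lemma \ref{lem1} also gives $w_i^-\le\hat w_i^-$. Adding the two inequalities gives $w_i^+\le\hat w_i^+$. The second implication is proved in the same way, with the sides exchanged.

Summing whichever conclusion of \eqref{eq:comp} applies shows that the two migrations have the same $U^+$ and $U^-$. So \eqref{eq:comp} also holds with the labels exchanged. On each side, the two audience vectors are then ordered and have the same sum. Hence they are equal.

\emph{Levels.} Let $z<\tilde z<\hat z$ and $i\in I_-$. If $X_i\ge\tilde z-\bar b_i$, then $p_i=0$; set $\tilde p_i=0$. Otherwise $\hat p_i=1$; set $\tilde p_i=1$. Keep $I_+$ loyal. Each $\tilde p_i$ equals $p_i$ or $\hat p_i$, so $\tilde p$ has the same audiences. Thus $(\tilde p,\tilde z)$ is a migration with gap $D$. \qed

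\paragraph{Part (i).} Let $c>c^*$, so that the ECE is strict. Take any equilibrium $p$. By Lemma \ref{lem3}, one type is loyal, say $I_+$. By \eqref{eq:T}, $(p,S-c)$ is a migration. If its gap $D$ exceeded $D_+$, we would have $c\le F_+(D)\le c^*$. So $D=D_+$, and by Lemma \ref{lem4}, $p$ has the same audiences as $(p^0,-L)$. Every player then strictly prefers his own side, so $p=p^0$.

Now let $c<c^*$. If $c<c_0$, there is no ECE. Otherwise the ECE exists, and we may assume that $c<F_+(D_1)$ for some $D_1>D_+$. For $D\in[D_1,\bar U]$, let $R(D)$ be the set of values of $S-z$ over migrations with gap $D$ and $|z|\le L$. By Lemma \ref{lem4} and its proof, $R(D)$ is a nonempty interval. The graph of $R$ is compact, since meeting a target is a closed condition.

The set $R(D_1)$ contains a point above $c$. Indeed, a migration with gap $D_1$ and $S-z>c$ has $z<S<L$, and it has $z>-L$ because someone is disloyal. The set $R(\bar U)$ contains a negative point, obtained at level $L$. So the set of $D$ for which $R(D)$ meets $[c,\infty)$ and the set for which it meets $(-\infty,c]$ are closed and nonempty. They cover $[D_1,\bar U]$ and hence intersect. This yields a migration $(p,S-c)$ with $p\ne p^0$.

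At this profile, members of $I_-$ meet their equilibrium targets. By Lemma \ref{lem3}(i), some disloyal $k\in I_-$ has $X_k\ge X_k^0$. Since the ECE exists,
\[
S-b_k\ge X_k\ge X_k^0\ge S^0-b_k ,
\]
so $S\ge S^0$. Also $U^+\ge U_0^+$. Each $i\in I_+$ therefore has $X_i\le X_i^0\le S^0+b_i\le S+b_i$. So $p$ is a second equilibrium.

\paragraph{Part (ii).} If $\lambda\le1$, all values vanish and $c^*=0$. Let $\lambda>1$. The definition of $c_0$ gives $c_0\le\max\{V_0^+,V_0^-\}$. Take a migration with a disloyal player $k$. Since $U^+\ge U_0^+$, we have $\sum_{I_+}X_i\le V_0^+$. If $z\le0$, then $X_i\le0$ on $I_-$ by \eqref{eq:med}, and $S-z\le S-X_k\le V_0^+$.

If $z>0$, then $X_i=\min\{z,[\Delta_i-U^+]_+\}$ on $I_-$, and it suffices to show that $\sum_{I_-}X_i\le V_0^-$. This holds term by term if $U^+\ge U_0^-$. Otherwise, put $\zeta=v^{-1}(z)$ and $\alpha_i=v^{-1}(X_i)\le u_i^+$. For each $i\in I_-$, either $\alpha_i=\zeta$ or $u_i^0\le\alpha_i<\zeta$. In both cases, convexity gives
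\[
v(\alpha_i)-v(u_i^0)\le v'(\alpha_i)(\alpha_i-u_i^0)\le v'(\zeta)(\alpha_i-u_i^0).
\]
Summing, $\sum_{I_-}X_i-V_0^-\le v'(\zeta)(U^+-U_0^-)\le0$.

For the lower bound, let $\lambda\le2$ and set $p_i=1/2$ on $I_-$. These players have no audience, so this is a migration with $z=0$, $S=V_0^+$ and gap $U_0^+$. If $U_0^->0$, the gap exceeds $D_+$, and $c^*\ge V_0^+$. If $U_0^-=0$, then $c_0\ge S^0=V_0^+$. \qed

\section{Proof of Theorem \ref{thm3}}

At every profile, Observation \ref{obs} and Lemma \ref{lem1}(ii) give
\begin{equation}\label{eq:sqrt}
\sum_j\sqrt{w_j^d}\le\frac{\max_j\lambda_j}{\sqrt8}\,U^d\le\sqrt K .
\end{equation}
Let $P=\sum_j[X_j]_+$ and $Q=\sum_j[-X_j]_+$, so that $S=P-Q$. Since $[dX_j]_+\le w_j^d$,
\begin{equation}\label{eq:PQ}
P\le\sqrt{K\max\nolimits_j[X_j]_+},\qquad Q\le\sqrt{K\max\nolimits_j[-X_j]_+}.
\end{equation}
The next lemma controls players whose bandwidth is too small for \eqref{eq:T}.

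\begin{lem}\label{lem5}
At every profile, $G_i^d-G_i^{-d}\le\sum_{j\ne i}[dX_j]_+$ for all $i$ and $d$.
\end{lem}

\begin{proof}
Let $(a_j)$ attain $G_i^d$. The allocation $a_j'=\min\{a_j,u_j^{-d}\}$ is feasible. Let $\sigma_j^d$ be the positive part of the derivative of $r_j^d$. Then
\[
r_j^d(a_j)-r_j^{-d}(a_j')\le\int_0^{a_j}\big(\sigma_j^d-\sigma_j^{-d}\big).
\]
The derivative of $r_j^d$ is monotone in $\chi_j^d$, so the integrand does not change sign on $[0,\infty)$. Its integral over that half-line is $dX_j$. The right side is thus at most $[dX_j]_+$. Now sum over $j\ne i$.
\end{proof}

\paragraph{Part A.} Fix an equilibrium. By Lemma \ref{lem5}, everyone is loyal if $\max\{P,Q\}<\min_ib_i$. By Lemma \ref{lem2}, it suffices to prove this inequality. The hypotheses are symmetric in the sides, so assume $U^+\ge U^-$.

(i) Players $j$ and $k$ with the same characteristics have $X_j=X_k$. To see this, consider three cases. If their bandwidth is at least $U^+$, their targets agree by \eqref{eq:T}. If it lies in $[U^-,U^+)$, then $u_j^+=u_k^+=0$, so $G_j^+=G_k^+$. Their targets again agree, because \eqref{eq:G} gives
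\begin{equation}\label{eq:T2}
T_i=S+\theta_i+G_i^+-V^+\quad\text{whenever }U^-\le\tau_i<U^+ .
\end{equation}
In these two cases, apply \eqref{eq:med}. If their bandwidth is below $U^-$, then $X_j=X_k=0$.

It follows from \eqref{eq:sqrt} that $M\sqrt{|X_k|}\le\sqrt K$ for all $k$. By \eqref{eq:PQ}, $\max\{P,Q\}\le K/M$.

(ii) If $\Delta_i>U^+$, then \eqref{eq:T} applies to $i$. So \eqref{eq:med} gives, for every player,
\[
[X_i]_+=\big[\min\{S+\theta_i,\ \Delta_i-U^+\}\big]_+ .
\]
If $X_k>\eta$, then $\Delta_k>\eta$, and each stand-in $j$ for $k$ has $X_j\ge X_k-\eta$. By \eqref{eq:sqrt}, $M\sqrt{X_k-\eta}\le\sqrt K$. Hence $X_k\le\epsilon$ for all $k$, and $P\le\sqrt{K\epsilon}$.

To bound $Q$, note that Lemma \ref{lem5} gives $T_i\ge\theta_i-Q=S+\theta_i-P$ for all $i$. If $\Delta_i>U^-$, then \eqref{eq:G} also gives $T_i\le S+\theta_i$. Suppose $-X_k>\eta+P$. By \eqref{eq:med}, both $-T_k$ and $\Delta_k-U^-$ are at least $-X_k$. Each stand-in $j$ for $k$ then has $\Delta_j-U^-\ge-X_k-\eta>0$, and so
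\[
-T_j\ge-S-\theta_k-\eta\ge-T_k-P-\eta\ge-X_k-P-\eta .
\]
By \eqref{eq:med}, $-X_j\ge-X_k-P-\eta$. As before, \eqref{eq:sqrt} yields $-X_k\le\epsilon+P$ for all $k$. By \eqref{eq:PQ}, $Q\le\sqrt{K(\epsilon+\sqrt{K\epsilon})}$, and $P$ satisfies the same bound.

\paragraph{Part B, (ii) implies (i).} Along the sequence, $K$ is at most some constant $\bar K$. Given $\beta$, choose $\eta>0$ and $M$ so that the inequality in A(ii) holds with $\bar K$ in place of $K$. Eventually $\Gamma_M(I_d)\le\eta$ for both $d$. If $k\in I_d$ has $\Delta_k>\eta$, then $\Delta_{(M)}(I_d)\ge\Delta_k-\eta>0$. So $k$ has $M$ stand-ins of his own type, and Part A applies.

\paragraph{Part B, (i) implies (ii).} For nonempty $J\subseteq I$, let $m(J)$ be the largest value when exactly the members of $J$ take a given side. By Lemma \ref{lem1}, the values are $[\Delta_j-U(\mathbf 1_J)]_+$, and $m(J)=\Delta_{(1)}(J)-U(\mathbf 1_J)$. I use three facts.

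First,
\begin{equation}\label{eq:m}
m(J)\le\Gamma_k(J)+\bar K/k^2 .
\end{equation}
This is clear if $|J|<k$. Otherwise $k$ members have value at least $m(J)-\Gamma_k(J)$, and \eqref{eq:sqrt} applies.

Second, if $m(J)\to0$ along the sequence, then $\Gamma_k(J)\to0$ for each $k$. Indeed, if $\Gamma_k(J)>m(J)$, then $U(\mathbf 1_J)>\Delta_{(k)}(J)$, so fewer than $k$ members have a positive audience $u_j$. In that case
\[
\Gamma_k(J)\le m(J)+U(\mathbf 1_J)\le m(J)+k\max_ju_j .
\]
A member with $u_j>0$ has $\phi(\lambda_j)<\bar\tau$, so $\lambda_j-1>e^{-\bar\tau}$. Observation \ref{obs} then gives $m(J)\ge v_j(u_j)\ge e^{-\bar\tau}(u_j-1+e^{-u_j})$. Hence $\max_ju_j\to0$.

Third, let $\kappa=\underline\tau/\bar\tau$. Since $u_j^d\le\bar\tau$, any player $i\ne j$ can give attention $\kappa u_j^d$ to $j$. By concavity,
\begin{equation}\label{eq:kappa}
G_i^d\ge\kappa w_j^d .
\end{equation}

Now assume (i), and let $j$ attain $m(I)$. If $b\le\kappa m(I)$, then by \eqref{eq:kappa} it is an equilibrium for everyone to take side $t_j$. So for each $b>0$, eventually $m(I)<b/\kappa$. Thus $m(I)\to0$, and $\Gamma_{2k}(I)\to0$ for each $k$.

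One of the two types holds at least $k$ of the top $2k$ spare bandwidths. Therefore $\min_d\Gamma_k(I_d)\le\Gamma_{2k}(I)$, an inequality that is trivial if $|I|<2k$. By \eqref{eq:m}, $\limsup\min_dm(I_d)\le\bar K/k^2$ for every $k$. So $\min_dm(I_d)\to0$.

Finally, the ECE eventually exists. For $i\in I_d$, \eqref{eq:kappa}, \eqref{eq:G} and \eqref{eq:sqrt} then give, at $p^0$,
\[
\kappa\,m(I_{-d})\le G_i^{-d}\le b+G_i^d\le b+\sqrt{\bar K\,m(I_d)} .
\]
Choose $d$ to minimize $m(I_d)$. It follows that $\limsup\max_dm(I_d)\le b/\kappa$ for every $b>0$. So $m(I_+)$ and $m(I_-)$ both vanish, and the second fact gives (ii). \qed

\paragraph{Proof of Corollary \ref{cor2}.} On the support, $K$ is bounded above and $b_i$ is bounded away from zero. Choose $\eta>0$ and $M$ so that the inequality in A(ii) holds for these bounds. Partition the range of $(\theta_i,\Delta_i)$ into finitely many cells of diameter at most $\eta$. Almost surely, no draw falls in a cell of probability zero, and every other cell eventually contains $M$ draws. Players in the same cell are stand-ins for one another. \qed

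\section{Proofs of Proposition \ref{prop} and Example \ref{ex}}

\paragraph{Proof of Proposition \ref{prop}.} Take an equilibrium, say with $U^+\ge U^-$. By \eqref{eq:T} and \eqref{eq:T2}, the two steps at $(S,U^+,U^-)$ assign the true targets to all players with $\tau_i\ge U^-$. The remaining players have no audience. So the steps return the equilibrium audiences, and $(S,U^+,U^-)$ is a fixed point.

Conversely, take a fixed point, say with $A^+\ge A^-$. For players with $\tau_i\ge A^-$, use the probabilities $p_i$ from the two steps. Any other player has no audience whatever his $p_i$; let him take a side that is optimal against the assigned audiences. By the uniqueness in Lemma \ref{lem1}(ii), the assigned audiences are those of $p$. By \eqref{eq:T} and \eqref{eq:T2}, the assigned targets are the $T_i$. So $p$ is an equilibrium.

Under (a) and (b), the ECE exists and every equilibrium has its audiences. A player with $u_i^0>0$ is then loyal, because $\rho_i$ is strictly increasing in $\pi$ where positive. Every other player is loyal by the strict inequality in (a).

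If the ECE is the unique equilibrium, then (b) and the weak inequalities in (a) hold. Suppose a player with $u_i^0=0$ were indifferent. He could take the other side with probability $\min\{1,1/\lambda_i\}$ without changing any audience. This would be a second equilibrium. \qed

\paragraph{Verification of Example \ref{ex}.} The parameters can be chosen as stated. For fixed $\lambda>1$, $\xi(2)$ rises continuously from zero to infinity with $\tau$. For $\tau=1$, it tends to one as $\lambda\to\infty$, since $\Delta\to1$ and $v^{-1}(1)\to0$.

For $j=1,2$, we have $r_j^d(a)\le a/10$, and so $w_j^d\le u_j^d/10$. A player with bandwidth $1$ thus gains at most $0.1$ in total from players 1 and 2. Players 3 and 4 have values below $1$, and player 5 has value zero. Hence players 3 and 5 always strictly prefer their own sides. Players 1 and 2 satisfy \eqref{eq:T} at every profile, so $X_1=X_2$ in equilibrium.

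Let $c=0.6$, and suppose that player 1 or 2 is disloyal in some equilibrium. Then
\begin{equation}\label{eq:ex}
X_1+X_3+X_4\ge8.3 .
\end{equation}
Since $X_3\le0$ and $X_4<1$, we get $X_1>7$, so $u_1^+,u_2^+>70$. This has two consequences. First, $u_4^+=0$. Second, $p_1,p_2>1/1.1$, so $u_1^-=u_2^-=0$ and $u_1^+=u_2^+$. Then $2u_1^++v_1(u_1^+)\le\Delta_1$, which gives $X_1\le10$.

On side $-$, only players 3 and 4 can have an audience. So $U^-\le U(\mathbf 1_{\{3,4\}})<1$, and $G_4^-=w_3^->0.95$. Since $G_4^+\le0.1$ and $b_4=0.6$, player 4 takes side $-$ for sure. Then $X_3=X_4<-0.95$, which contradicts \eqref{eq:ex}.

Players 1 and 2 are therefore loyal. Then $U^-\ge200$, so $u_3^-=0$ and $G_4^-\le0.1<b_4$. Player 4 is loyal too, and the ECE is the unique equilibrium.

Now let $c=1.1$ and $p=(1,1,0,1,1)$. Here $X_1=X_2=10$, $X_3>-1$ and $X_4=X_5=0$. Players 1 and 2 prefer side $+$, because $S-X_1>9>8.8=b_1$. So does player 4, because $G_4^-<1<b_4$. Thus $p$ is an equilibrium other than the ECE. \qed

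\end{document}
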